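\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{procedure}{Procedure}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\Sym}{Sym}
\def\CC{\mathbb{C}}
\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\sys{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\NN{\mathcal{N}}
\def\MM{\mathcal{M}}
\def\mm{\mathfrak{m}}
\def\eps{\varepsilon}

\begin{document}

\title[Homogeneous systems on Hirzebruch surfaces]{Homogeneous linear systems of arbitrary multiplicity on Hirzebruch surfaces}
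\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Laface's conjecture on special linear systems on the Hirzebruch surface $\FF_n$ for $r \geq c_0(n+1)$ base points of equal, arbitrary multiplicity, where $c_0$ is an absolute constant. The bound is optimal up to the constant: the conjecture is false for triple points with $r=\frac53(n+1)$. For each multiplicity we find all exceptions outside finitely many pairs $(n,r)$.
\end{abstract}

\maketitle

\section{Laface's conjecture for homogeneous systems}

We study Conjecture \ref{conj} below, Laface's version of the Segre--Harbourne--Gimigliano--Hirschowitz Conjecture, for $r$ points of equal multiplicity $m$ on $\FF_n$. It was treated for $m \leq 3$ by Laface \cite{Laf} and, with computer assistance, for $m \leq 8$ by Dumnicki \cite{Dum}. Jacob and Sebastian \cite{JS} proved it for $r \leq n+5$ points of any multiplicities.

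We remove the bound on $m$ as soon as $r$ is at least linear in $n$. We also show that such a hypothesis cannot be avoided. The Conjecture fails already for $m=3$, so the main theorems of \cite{Laf} and \cite{Dum} need a correction (Remark \ref{gap}). Neither of them is used here.

We work over $\CC$. The Picard group of $\FF_n$ is generated by a fiber $F$ and a section $H$ with $H^2=n$. We write $\Gamma \in |H-nF|$ for a section with $\Gamma^2=-n$. Sections of a ruling are always irreducible. For $a,b,m_i \geq 0$, let $\sys_n(a,b;m_1,\dots,m_r)$ be the system of curves in $|aF+bH|$ with multiplicity at least $m_i$ at very general points $p_i$. We identify it with the class $L=aF+bH-\sum m_iE_i$ on the blow-up at these points, and put
$$\vdim L=\chi(L)-1, \qquad \edim L=\max\{\vdim L,-1\}.$$
The system is \emph{special} if $\dim L>\edim L$. It is \emph{homogeneous} if all $m_i$ equal $m$, which we abbreviate to $m^{\times r}$.

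\begin{procedure}
\label{proc}
Start from a non-empty system $L$. As long as the system meets $\Gamma$ or some $-1$-curve of the blow-up negatively, subtract that curve. Call the result $M$.
\end{procedure}

Only fixed components are removed, so the procedure stops and $\dim M=\dim L$.

\begin{definition}
A non-empty system $L$ is \emph{$-1$-special} if $\edim M>\edim L$, and \emph{terminal} if $M=L$.
\end{definition}

\begin{conjecture}[{\cite[Conjecture 2.6]{Laf}}]
\label{conj}
Every special system $\sys_n(a,b;m_1,\dots,m_r)$ is $-1$-special.
\end{conjecture}

The converse is clear. Our results are the following.

\begin{theorem}
\label{main}
There is an absolute constant $c_0$ such that Conjecture \ref{conj} holds for every system $\sys_n(a,b;m^{\times r})$ with $r \geq c_0(n+1)$. Any constant with this property is greater than $5/3$.
\end{theorem}

\begin{theorem}
\label{bign}
For every $m$ there is $n_0(m)$ such that $\sys_n(a,b;m^{\times r})$ is non-special for all $n \geq n_0(m)$, $b \geq m+2$ and $a,r \geq 0$.
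\end{theorem}

Proposition \ref{list} lists the special terminal systems with $b \leq m+1$. By the next lemma, these three statements determine, for each $m$, the dimension of every $\sys_n(a,b;m^{\times r})$ outside finitely many pairs $(n,r)$. The constant $c_0$ is effective but very large. We do not settle the range $n+5<r<c_0(n+1)$ for all $m$ at once. That range includes homogeneous plane systems with few points.

\begin{lemma}
\label{terminal}
If $L$ is homogeneous of multiplicity $m$, then $M$ is homogeneous of multiplicity at most $m$. If $M$ is non-special, then Conjecture \ref{conj} holds for $L$.
\end{lemma}

\begin{proof}
Suppose that one complete run of the procedure removes the divisor $G'$, and another has so far removed $G \leq G'$. If $(L-G)\cdot E<0$ for $E=\Gamma$ or a $-1$-curve $E$, then $(G'-G)\cdot E<0$, so $G+E \leq G'$. Hence $M$ does not depend on any choices. The classes of $-1$-curves form a set stable under permuting the points, so $M$ is homogeneous. A multiplicity increases only when it is negative, which gives the bound. Finally, if $M$ is non-special then $\edim M=\dim L$.
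\end{proof}

The proofs build on several earlier ideas. The degeneration of theta functions in Lemma \ref{elliptic} comes from OpenAI's proof of Nagata's conjecture \cite{Nag}, explained in \cite{Tev}. The companion paper \cite{Ses} gives nef classes of square zero on blow-ups of any surface, with a threshold for $r$ depending on the polarization, whereas we need uniformity and unequal multiplicities. Collisions of four fat points are due to \'Evain \cite{Ev}, cutting of diagrams to Dumnicki \cite{Cut}, and the degeneration in Lemma \ref{glue} to Ciliberto and Miranda \cite{CM} and Laface \cite{Laf}. For general points of $\FF_0$, the infinite sequence of transformations in Section \ref{sectrans} was studied by Dionne and Roth \cite{DR}.

\section{Special systems which are not $-1$-special}

The \emph{elementary transformation} of a ruled surface at a point $p$ blows up $p$ and contracts the strict transform of its fiber to a new point. The blown-up surface does not change. A class of fiber degree $b$ and multiplicity $m$ at $p$ has multiplicity $b-m$ at the new point.

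Transforming $\FF_n$ at $r$ general points gives $\FF_{n-r}$ if $r \leq n$, and otherwise $\FF_\eps$ with $\eps \equiv r-n \pmod 2$. Throughout, $\eps \in \{0,1\}$. The section $\Gamma$ becomes a section $\Gamma'$ of self-intersection $r-n$ through all the new points. Conversely, any $r$ distinct points on such a section come from $\FF_n$. For $n \leq 1$ the new points are again general.

\begin{proposition}
\label{list}
A terminal system $\sys_n(a,b;m^{\times r})$ with $r \geq 1$ and $b \leq m+1$ is special if and only if $b=m+1$ and, for some integers $e,k$,
\begin{gather*}
3 \leq k \leq \min\{m,e\}, \qquad 0 \leq a \leq \binom{k}{2}-2, \\
n=m(e+1)-k-a, \qquad r=n+2e+1.
\end{gather*}
All systems with these numerical data are non-empty and nef. They are therefore counterexamples to Conjecture \ref{conj}.
\end{proposition}

\begin{proof}
Let $L$ be the system. The $-1$-curve $F-E_1$ gives $b \geq m$. After transforming at all the points, $L$ becomes an effective class $L'$ on a Hirzebruch surface $S$, with multiplicity $b-m$ at $r$ general points of $\Gamma'$. If $S$ has a negative section, it is either $\Gamma'$ or a $-1$-curve missing the points. Hence $L'$ is nef and $h^1(L')=0$. This settles the case $b=m$.

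For $b=m+1$ we have
$$h^0(L)=\max\{\chi(L),h^0(L'-\Gamma')\}, \qquad \chi(L)=\chi(L'-\Gamma')+a+1.$$
So $L$ is special if and only if $L'-\Gamma'$ is effective and $h^1(L'-\Gamma')>a+1$. Note that $(L'-\Gamma')\cdot\Gamma'=a+n$. If $r \leq n$ or $S=\FF_0$, an effective $L'-\Gamma'$ is therefore nef and has $h^1=0$.

In the remaining case $S=\FF_1$, $r-n=2e+1$ and $\Gamma'=H+eF$. Write $L'-\Gamma'=mH-kF$, so that $a+n=m(e+1)-k$. This class is effective if and only if $k \leq m$. Its $h^1$ is then $\binom k2$ for $k \geq 1$, and $0$ otherwise. The negative section $\Sigma$ of $S$ satisfies $L\cdot\Sigma=e-k$. This gives the stated conditions.

Conversely, under these conditions $L=\Gamma+k\Sigma+(m-k)H$, with $H$ pulled back from $S$. This divisor is effective and meets its components non-negatively, so it is nef.
\end{proof}

\begin{example}
\label{triple}
For $m=k=3$ and $a=1$ we obtain
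$$\sys_{3e-1}(1,4;3^{\times 5e}), \qquad e \geq 3,$$
where $r=\frac53(n+1)$. The first case, $L=\sys_8(1,4;3^{\times 15})$, is easy to check directly. There are $90$ sections and $90$ conditions, so $\vdim L=-1$. The system $\sys_8(3,1;1^{\times 15})$ consists of a $-1$-curve $\Sigma$, and $\Gamma+3\Sigma \in L$. Since $L\cdot\Gamma=1$ and $L\cdot\Sigma=0$, Procedure \ref{proc} removes nothing.
\end{example}

\begin{example}
The bound $r \leq n+5$ of \cite{JS} is sharp. Take $18$ points on $\FF_{12}$, and let $\Sigma_i \in |H+2F|$ pass through all of them except $p_i$. The $\Sigma_i$ are disjoint $-1$-curves. The divisor $\Gamma+2(\Sigma_1+\Sigma_2+\Sigma_3)$ is orthogonal to its components, and it lies in $\sys_{12}(0,7;4^{\times 3},6^{\times 15})$, whose virtual dimension is $-2$.
\end{example}

\begin{remark}
\label{gap}
Example \ref{triple} contradicts the main theorems of \cite{Laf} and \cite{Dum} as stated. For $b=m+1$ both papers infer that a special system having $\Gamma$ (a line in their plane model) as a fixed component is $-1$-special. However, a fixed component need not meet the system negatively. For the systems of Proposition \ref{list}, the correct dimension is obtained by applying Procedure \ref{proc} to $L-\Gamma$.
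\end{remark}

\section{Diagrams and collisions}

A \emph{diagram} is a finite set $P \subset \N^2$, and $V(P)$ is the span of the monomials $x^uy^j$ with $(u,j) \in P$. Rows have fixed $j$ and columns have fixed $u$. In coordinates with $H=\{y=0\}$ and $\Gamma=\{y=\infty\}$, the sections of $aF+bH$ form the space
$$V_n(a,b)=\langle x^uy^j : 0 \leq j \leq b,\ 0 \leq u \leq a+n(b-j) \rangle.$$

Let $Z$ be a finite scheme, of length $|Z|$. We say that $Z$ is \emph{injective}, \emph{surjective} or of \emph{maximal rank} on a space $V$ if the restriction $V \to \OO_Z$ is so. These are open conditions in flat families. We write $d(P;Z)$ for the dimension of the kernel on $V(P)$, and $m^{\times r}$ also for a general union of $r$ points of multiplicity $m$. When one of $r,a,b$ varies, it suffices to prove maximal rank for the two \emph{critical} values between which $\dim V-|Z|$ changes sign.

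\begin{lemma}
\label{diag}
Let $P$ be a diagram.
\begin{enumerate}
\item Suppose that a line splits $P$ into $P'$ and $P''$, and let $Z',Z'' \subset (\CC^*)^2$. Then $d(P;Z' \cup gZ'') \leq d(P';Z')+d(P'';Z'')$ for general $g \in (\CC^*)^2$.
\item Let $P^{\downarrow}$ be obtained by pushing the points of each column down as far as possible. Let $Z_t$ be the image of $Z$ under $y \mapsto 1+ty$. Then $d(P;Z_t) \leq d(P^{\downarrow};Z)$ for general $t$. Rows may be pushed to the left in the same way.
\item Suppose that the rows of $P$ are intervals of lengths $\lambda_j$. Let $Z$ have ideal $(f(x),y)^w$, where $\deg f=e$ and $f(0) \neq 0$. Then $d(P;Z)=\sum_j(\lambda_j-e(w-j)_+)_+$, where $t_+=\max\{t,0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose an integral linear form $\omega$ and an integer $c$ with $\omega>c$ on $P'$ and $\omega<c$ on $P''$. Take $g=t^{\omega}$, multiply each monomial of $P''$ by $t^{c-\omega(u,j)}$, and divide the conditions at $gZ''$ by $t^c$. As $t \to 0$, the matrix of conditions becomes block diagonal.

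(2) By the Vandermonde determinant, the span of any $c$ distinct powers of $1+ty$ tends to $\langle 1,y,\dots,y^{c-1}\rangle$.

(3) The condition is that $f^{(w-j)_+}$ divides the coefficient of $y^j$.
\end{proof}

We shall use the transversality lemma of \cite{CM}: if $U,W$ are subspaces of $\Sym^k\CC^2$ and $g \in SL_2$ is general, then $gU \cap W$ has dimension $(\dim U+\dim W-k-1)_+$.

\begin{lemma}
\label{glue}
Let $b=b_1+b_2+2$ with $b_1,b_2 \geq 0$, put $a'=a+n(b_1+1)$, and let $Z_1,Z_2 \subset (\CC^*)^2$. Assume that
\begin{itemize}
\item $Z_1$ is injective on $V_n(a,b_1)$ and surjective on $V_n(a,b_1+1)$,
\item $Z_2$ has maximal rank on $V_n(a',b_2+1)$ and on $V_n(a'+n,b_2)$.
\end{itemize}
Then $Z_1 \cup gZ_2$ has maximal rank on $V_n(a,b)$ for general $g \in \operatorname{Aut}^0(\FF_n)$.
\end{lemma}

\begin{proof}
Put $k=b_2+1$ and $\chi=\dim V_n(a,b)-|Z_1|-|Z_2|$. Move $Z_2$ by $y \mapsto ty$, and write sections as $\sum_j t^{(k-j)_+}y^jf_j(x)$. As $t \to 0$ the conditions become
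$$\textstyle\sum_{j \geq k}y^jf_j=0 \text{ on } Z_1, \qquad \sum_{j \leq k}y^jf_j=0 \text{ on } Z_2.$$
A solution of the first condition is determined by $f_k$, which ranges over a space $W_1$ of dimension $\dim V_n(a,b_1+1)-|Z_1|$.

If $Z_2$ is surjective on $V_n(a'+n,b_2)$, every $f_k$ extends to a solution of the second condition, and the common solutions have dimension $\chi$. Otherwise a solution of the second condition is determined by $f_k$, which ranges over a space $W_2$ of dimension $(\dim V_n(a',b_2+1)-|Z_2|)_+$. The group $SL_2$ acts on $\FF_n$ preserving $H$ and $\Gamma$, and it acts on the $f_k$ as on binary forms of degree $a'$. If we first move $Z_2$ by a general element, then $\dim(W_1 \cap W_2)=\chi_+$.
\end{proof}

\begin{lemma}
\label{coll}
Let $V$ be a finite-dimensional space of polynomials. If $(2m)^{\times\rho}$ and $(2m+1)^{\times\rho}$ have maximal rank on $V$, then so does $m^{\times 4\rho}$.
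\end{lemma}

\begin{proof}
In linear coordinates $x,y$ at a point with maximal ideal $\mm$, the four $m$-fold points $(x^2-t^2,y^2-t^2)^m$ tend to $(x^2,y^2)^m=U+\mm^{2m+1}$. Here $U$ has codimension $m$ in the space $S$ of forms of degree $2m$. We place such schemes at $\rho$ general points, in general coordinates, and denote the corresponding spaces by $U_i \subset S_i$.

The claim is clear unless $(2m)^{\times\rho}$ is surjective and $(2m+1)^{\times\rho}$ is injective. In that case the kernel $V'$ of the first restriction embeds in $\bigoplus S_i$. We must show that $V' \to \bigoplus S_i/U_i$ has maximal rank.

Let $T_i' \subset T_i \subset V'^*$ be the images of $U_i^{\perp} \subset S_i^*$. For a given subspace $Y \subset V'^*$ and general $U_i$, transversality gives
$$\dim(Y+T_i')=\min\{\dim Y+m,\ \dim(Y+T_i)\}.$$
Choose $U_1,U_2,\dots$ successively general, and apply this for $i=\rho,\dots,1$. The rank in question is then
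$$\dim\sum_i T_i'=\min_{I \subset \{1,\dots,\rho\}}\Big(\dim\sum_{i \in I}T_i+m(\rho-\#I)\Big).$$
As the points are general, $\dim\sum_{i \in I}T_i$ depends only on $\#I$. Being submodular, it is a concave function of $\#I$, so it is at least $\frac{\#I}{\rho}\dim V'$. The minimum is therefore at least $\min\{\dim V',m\rho\}$.
\end{proof}

\section{Nef classes on ruled surfaces}

\begin{definition}
Let $S$ be a ruled surface with finitely many, possibly infinitely near, points of rational weights $w_i \geq 0$, and let $\beta>0$ be rational. On the blow-up there is a unique numerical class $D$ with fiber degree $\beta$, multiplicities $w_i$ and $D^2=0$. We call $S$ \emph{full in degree $\beta$} with these points if $D$ is nef.
\end{definition}

The class $D$ is nef if and only if it is not big. Indeed, if $D\cdot G<0$ for a curve $G$, then $D-tG$ has positive square and positive fiber degree for small $t>0$, so it is big. Conversely, a nef class of square zero is not big.

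Fullness is preserved by elementary transformations, a weight $w \leq \beta$ being replaced by $\beta-w$. In a projective family, nefness on one fiber implies nefness on very general fibers \cite[Proposition 1.4.14]{Laz}.

An \emph{$e$-chain} consists of $e$ consecutive infinitely near points on the germ $v=0$ of a section, over the fiber $x=0$. Multiplicity $w$ at all of them corresponds to the ideal $(x^e,v)^w$.

\begin{lemma}
\label{elliptic}
Let $\eta$ be a very general line bundle of degree $0$ on a very general elliptic curve. Let $e \geq 0$ and $0 \leq w \leq \beta$. Then $\PP(\OO \oplus \eta)$ is full in degree $\beta$ with two very general $e$-chains of weight $w$, and hence with $2e$ very general points of weight $w$.
\end{lemma}

\begin{proof}
We have $D=\beta H+\ell F-w\sum E_i$, where $H$ is a section with $H^2=0$ and $\ell=ew^2/\beta$. Since $H$ is nef, we may assume $e,w>0$. Put $\sigma=\ell/w \leq e$. It suffices to prove that $h^0(D)=O(w)$ for some choice of the data whenever $\beta,w,\ell/2$ are integers, with a constant depending only on $e$ and $\sigma$. Applied to multiples of $D$, this shows that $D$ is not big for very general data.

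Take the curve $\CC^*/q^{\mathbb Z}$ with $0<q<1$. Let $\eta$ have multiplier $q^{\sigma}$, and let $F$ come from the line bundle of degree one with multiplier $q^{-1/2}x^{-1}$. The sections of $\beta H+\ell F$ have the basis
$$y^j\sum_{u \equiv i \bmod \ell} q^{(u-\sigma j)^2/(2\ell)}x^u, \qquad 0 \leq j \leq \beta, \quad 0 \leq i<\ell.$$
Divide each series by its largest coefficient and let $q \to 0$. The series converge locally uniformly on $(\CC^*)^2$ to linearly independent Laurent polynomials with $|u-\sigma j| \leq \ell/2$. After multiplication by $x^{\ell/2}$, these lie in $V(P)$, where
$$P=\{(u,j) : 0 \leq j \leq \beta,\ 0 \leq u-\sigma j \leq \ell\}.$$
So it is enough to show that $d(P;Z)=O(w)$ when $Z$ is a union of two general schemes of the form $((x-x_0)^e,y-y_0)^w$.

We apply Lemma \ref{diag}, ignoring sets of $O(w)$ lattice points. The diagram $P^{\downarrow}$ is the trapezoid with vertices
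$$(0,0), \quad (ew+\ell,0), \quad (ew,w), \quad (\ell,w).$$
Cut it along the segment from $(ew,0)$ to $(\ell,w)$. The left part is a triangle with base $ew$ and height $w$. The right part, pushed down, is the triangle with vertices $(\ell,0)$, $(ew+\ell,0)$, $(ew,w)$. In both triangles row $j$ has length $e(w-j)+O(1)$. By Lemma \ref{diag}(3), one chain leaves a kernel of dimension $O(w)$ on each.
\end{proof}

\begin{lemma}
\label{block}
Let $\beta/3 \leq h \leq 2\beta/3$ and $0 \leq w \leq \beta$, and let $N \geq 0$ be even or equal to $1$. Then $\FF_0$ and $\FF_1$ are full in degree $\beta$ with $72$ points of weight $h$ and $N$ points of weight $w$, all very general.
\end{lemma}

\begin{proof}
Put $B=\beta/2$. By elementary transformations we may assume $h,w \leq B$. Then $0 \leq B-h \leq B/3$. We construct a full ruled surface over a curve of genus two, and then degenerate $\FF_\eps$ to it.

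{\bf Step 1.} By Lemma \ref{elliptic}, some $\PP(\OO \oplus \eta^3)$ is full in degree $B/3$ with $24$ very general points of weight $B-h$. Pull back by the fiberwise cube. Then $\PP(\OO \oplus \eta)$ is full in degree $B$ with $72$ points of weight $B-h$, lying on $24$ fibers $F_i$.

These are smooth points of the curve $H+F_1+\dots+F_{24}$, which is linearly equivalent to a section of self-intersection $48$. Deform it to a very general such section, carrying the points along, and transform at the $72$ points. We obtain a ruled surface $S_1$ over an elliptic curve $C_1$, with a section $\Gamma_1^2=-24$. It is full in degree $B$ with $72$ points of weight $h$.

{\bf Step 2.} Let $S_2 \to C_2$ be a surface from Lemma \ref{elliptic}, full in degree $B$. If $N$ is even, it carries $N$ points of weight $w$. If $N=1$, it carries two $2$-chains of weight $w/2$, over distinct points $q,\bar q \in C_2$.

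Choose a section $\Gamma_2 \in |H+6F|$, so that $\Gamma_2^2=12$, containing the chains if $N=1$. To see that this is possible, write it as $f_0+yf_1=0$, with $f_0,f_1$ of degree $6$ and $f_1$ general. The chains prescribe $f_0$ on $2q+2\bar q$. This leaves a base point free pencil of degree $2$, so $f_0$ can avoid the zeros of $f_1$.

{\bf Step 3.} Glue $S_1$ and $S_2$ along fibers free of marked points, so that $\Gamma_1$ and $\Gamma_2$ form a section $\Gamma$. If $N=1$, take the node $o \in C_2$ with $2o \sim q+\bar q$. The result is the bundle of lines in an extension
$$0 \to \NN \to \mathcal E \to \OO \to 0$$
on $C_1 \cup C_2$, with $\Gamma=\PP(\NN)$ and $\deg\NN=24-12=12$.

Smooth $C_1 \cup C_2$ to a curve $C$ of genus two. After a base change, $\NN$ and the points extend. So does the extension class, since $H^1$ commutes with base change for a family of curves. The hyperelliptic involution specializes on $C_2$ to the reflection in $o$. So for $N=1$ we may keep the chains on $\Gamma$, over conjugate points. The two nef classes glue and extend to a class of square zero, so a very general fiber is full.

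On that fiber the extension splits, because $H^1(\NN)=0$. The surface is thus the total space of $\NN$, completed by $\Gamma$. We denote it by $S$. By specialization, $S$ is full for a very general pair $(C,\NN)$, with very general marked points, except that the chains remain on $\Gamma$ over conjugate points $q,\bar q$.

{\bf Step 4.} A general line bundle $\mathcal A$ of degree $3+\eps$, together with the hyperelliptic map, embeds $C$ in $\FF_\eps$ as a member of $|2H+(3-\eps)F|$. The normal bundle is $\mathcal A^2 \otimes K_C^{3-\eps}$, so we may assume that it is $\NN$. If $N=1$, put the point $p$ of weight $w$ on the fiber through $q$ and $\bar q$, off $C$.

Write the class of square zero on the blow-up of $\FF_\eps$ as $D=BC+\gamma F-\sum w_iE_i$. The class $D_S$ of square zero on the blow-up of $S$ is given by the same expression, with the zero section in place of $C$ and the pull-back of $K_C$ in place of $F$. For $N=1$ this uses $4(w/2)^2=w^2$.

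For divisible $k$, let $V$ be the space of sections of $k(BC+\gamma F)$, required to have multiplicity $kw$ at $p$ if $N=1$. In the deformation to the normal cone of $C$, the space $V$ tends to its space of leading forms along $C$. These are sections of the corresponding line bundle on $S$. All points of $S \setminus \Gamma$ are limits of points of $\FF_\eps$.

Let $N=1$, and let $f \in V$ vanish to order $kB-i$ along $C$. The residual curve has fiber degree $2i$ and multiplicity at least $kw$ at $p$, so it contains the fiber of $p$ at least $kw-2i$ times. The leading form of $f$ therefore lies in $z^ix^{(kw-2i)_+}\OO \subset (x^2,z)^{kw/2}$ at both chains, where $z=0$ defines $\Gamma$.

In all cases semicontinuity gives $h^0(kD) \leq h^0(kD_S)=o(k^2)$ for very general points. So $D$ is not big.
\end{proof}

\begin{proposition}
\label{nef}
Consider very general points of $\FF_n$ whose weights lie in $[0,\beta]$ and take at most four values. Assume that some weight $h \in [\beta/3,2\beta/3]$ occurs at least $72(n+8)$ times. Then $\FF_n$ is full in degree $\beta$.
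\end{proposition}

\begin{proof}
Set aside $72(n+8)$ points of weight $h$. The others split into at most eight groups of points of equal weight, each of even size or of size one. Hence the points can be distributed among $n$ copies of $\FF_1$ and eight copies of $\FF_0$ so that Lemma \ref{block} applies to each. Glue these surfaces along fibers to $\PP(\OO \oplus \NN)$ over a chain of rational curves, with $\deg\NN=n$. Smoothing the chain as in Step 3 gives $\FF_n$.
\end{proof}

\section{Non-speciality for $b \geq 2m$}

In this section $m \geq 1$ and $A=2^{13}$. For later use we allow a second kind of base point.

\begin{definition}
A \emph{merged point} is a scheme with ideal $x^m\mm^m+\mm^{2m+1}$, where $x=0$ is the fiber through its support. Its length is $2m(m+1)$, that of four $m$-fold points. On $\FF_0$ the fibers of either ruling may be used. By $Z_m(s,r,\nu)$ we denote a general union of $s$ merged points, $r$ points of multiplicity $m$ and one point of multiplicity $\nu$.
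\end{definition}

\begin{proposition}
\label{strip}
Let $2m \leq b \leq 6m$, $0 \leq \nu \leq 2m$ and $a \geq AmN$, where $N=\max\{1,n,s\}$. Then $Z=Z_m(s,r,\nu)$ has maximal rank on $V=V_n(a,b)$ for every $r$.
\end{proposition}

\begin{proof}
The number $\chi=\dim V-|Z|$ is positive for $r=0$. Pass to a critical value of $r$, and then to a critical value of $a$. This changes $a$ by at most $m$, so we may assume
$$|\chi| \leq b+1, \qquad a \geq (A-1)mN.$$
Write $r=4\rho+r_0$ with $648N \leq r_0 \leq 651N$. Comparing $|Z|$ with $\dim V=(b+1)(a+1+nb/2)$, we get
$$648N \leq \frac{a}{2m}-165N \leq \rho \leq \frac74\Big(a+2+\frac{nb}{2}\Big).$$

Take four sets of very general points, with the following weights $w_i$ and multiplicities $m_i$:
$$
\begin{array}{c||c|c|c|c}
\text{number of points} & \rho & s & r_0 & 1 \\
\hline
w_i & 2m+1 & 2m+2 & m+1 & \nu+1 \\
m_i & 2m+1 & 2m & m & \nu
\end{array}
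$$
Let $K=(n-2)F-2H$ be the canonical class of $\FF_n$, and put
$$D=aF+bH-K-\sum w_iE_i, \qquad L^+=aF+bH-\sum m_iE_i.$$
The fiber degree of $D$ is $\beta=b+2$. By Riemann--Roch and the bounds above,
\begin{align*}
D\cdot L^+ &= 2\chi-2-\rho, \\
D^2 &= 2\chi+5-\rho+2a+(n+2)b-(4s+r_0)(m+1)-\nu \\
&\geq a/4-1312mN>4\beta.
\end{align*}
All weights are at most $\beta$. One of $m+1$ and $2m+1$ lies in $[\beta/3,2\beta/3]$, and each occurs at least $72(n+8)$ times. Since $(D-2F)^2>0$, Proposition \ref{nef} shows that $D-2F$ is nef. Hence $D$ is nef and big.

By the Kawamata--Viehweg vanishing theorem \cite[Theorem 4.3.1]{Laz}, the multiplicities $w_i-1$ impose independent conditions on $V$. In particular $Z_m(s,r_0,\nu)$ is surjective on $V$, and $(2m)^{\times\rho}$ is surjective on its kernel $V'$. On the other hand
$$(D-2F)\cdot L^+=2\chi-2-\rho-2b<0,$$
so $L^+$ is not effective and $(2m+1)^{\times\rho}$ is injective on $V'$. Now apply Lemma \ref{coll} to $V'$.
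\end{proof}

\begin{proposition}
\label{wide}
Let $b \geq 2m$, $0 \leq \nu \leq 2m$, $a \geq Am\max\{1,n\}$ and $20Am^2s \leq \dim V_n(a,b)$. Then $Z_m(s,r,\nu)$ has maximal rank on $V_n(a,b)$ for every $r$.
\end{proposition}

\begin{proof}
We use induction on $b$. If $b \leq 6m$, then $\dim V_n(a,b) \leq 14ma$, so $Ams \leq a$ and Proposition \ref{strip} applies.

Let $b>6m$, let $r$ be critical, and put $s_1=\min\{s,\lfloor a/(Am)\rfloor\}$. Take $r_1$ minimal such that $Z_1=Z_m(s_1,r_1,0)$ has length at least $\dim V_n(a,2m)$. Then $r_1 \leq r$, since $|Z_1|$ is less than half of $\dim V_n(a,b)$ and $r\binom{m+1}{2}$ is more than half.

Let $b_1$ be maximal with $\dim V_n(a,b_1) \leq |Z_1|$. Then $2m \leq b_1 \leq 3m$, so $Z_1$ satisfies the first hypothesis of Lemma \ref{glue}, by Proposition \ref{strip}. Moreover $b_2=b-b_1-2 \geq 2m$ and $\dim V_n(a,b_1+1) \leq 10ma$. If $s_1<s$, it follows that
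$$20Am^2(s-s_1) \leq \dim V_n(a,b)-10ma \leq \dim V_n(a'+n,b_2).$$
So $Z_2=Z_m(s-s_1,r-r_1,\nu)$ satisfies the second hypothesis, by induction.
\end{proof}

For small $a$ it is enough to handle one particular number of points.

\begin{lemma}
\label{top}
Let $R=4^{28}$, $n \geq 1$ and $0 \leq a \leq Amn$. Then $m^{\times Rn}$ has maximal rank on $V_n(a,b)$ for every $b$.
\end{lemma}

\begin{proof}
We begin with the plane, that is, with the spaces $V_1(0,b)$. A single fat point has maximal rank on them. By Lemma \ref{coll}, so does $m^{\times 4^k}$ for all $m$ and $k$, which is \'Evain's theorem \cite{Ev}.

Take $Z_1=m^{\times 4^{14}}$, and let $b_1$ be maximal with $\dim V_1(0,b_1) \leq |Z_1|$. Then $b_1$ is within $3$ of $2^{14}\sqrt{m(m+1)}$, so $b_1 \geq Am$. Let $\nu \leq 2m$. By Lemma \ref{glue} and Proposition \ref{wide}, $Z_m(0,4^{15},\nu)$ has maximal rank on $V_1(0,b)$ for $b \geq b_1+2m+2$. For $b=b_1+2m+2$ it is injective, by counting dimensions, and so it is injective for smaller $b$.

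The space $V_1(\nu,b)$ consists of the plane curves of degree $\nu+b$ with a $\nu$-fold point. Thus $m^{\times 4^{15}}$ has maximal rank on it for $\nu \leq 2m$. Put $\rho=4^{27}$. Twelve applications of Lemma \ref{coll} show that, for all $m$ and $b$,
\begin{equation}
\label{eqf1}
m^{\times\rho} \text{ has maximal rank on } V_1(\nu,b) \text{ for } -1 \leq \nu \leq Am.
\end{equation}
Here $V_1(-1,b)=V_1(0,b-1)$.

Now let $b$ be critical for $m^{\times Rn}$ on $V_n(a,b)$. Then $b \leq 3\sqrt{\rho}\,m$. For the map $\pi(x,y)=(x^n,y)$ we have
$$V_n(a,b)=\bigoplus_{i=0}^{n-1}x^i\,\pi^*V_1\Big(\Big\lfloor\frac{a-i}{n}\Big\rfloor,b\Big).$$
The dimension of each summand differs from $2\rho m(m+1)$ by at most $Am+2b+3<\rho m$. So it lies between $\rho\binom{2m+1}{2}$ and $\rho\binom{2m+2}{2}$.

The restriction to fat points at the preimages of $\rho$ general points splits in the same way. By \eqref{eqf1}, $(2m)^{\times n\rho}$ is surjective and $(2m+1)^{\times n\rho}$ is injective on $V_n(a,b)$. We conclude by Lemma \ref{coll}.
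\end{proof}

\begin{theorem}
\label{reduced}
There is an absolute constant $c_1$ with the following property. Let $b \geq 2m$ and $a \geq 0$, with $a \geq 2m$ if $n=0$. Then $Z_m(s,r,0)$ has maximal rank on $V_n(a,b)$ whenever
$$\dim V_n(a,b) \geq c_1(n+s+1)m^2 \qquad \text{or} \qquad r \geq 4c_1(n+s+1).$$
\end{theorem}

\begin{proof}
Assume the first inequality, with $c_1$ large, and let $r$ be critical. For $n=0$ we may exchange the rulings to get $a \geq b$, and then $a \geq Am$. So Proposition \ref{wide} applies unless $n \geq 1$ and $a<Amn$.

In that case take $Z_1=m^{\times Rn}$, and $b_1$ maximal with $\dim V_n(a,b_1) \leq |Z_1|$. We have $Am \leq b_1 \leq 2\sqrt R\,m$, so $\dim V_n(a,b_1+2m+2)$ is at most an absolute constant times $nm^2$. For large $c_1$ it follows, in the notation of Lemma \ref{glue}, that
$$r \geq Rn, \qquad b_2 \geq 2m, \qquad a' \geq Amn, \qquad \dim V_n(a'+n,b_2) \geq 20Am^2s.$$
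The hypotheses of that lemma now hold by Lemma \ref{top} and Proposition \ref{wide}.

If only the second inequality holds, increase $a$ until the first one holds. Each step at most doubles the dimension, so the new space has dimension at most $rm^2/2$. Our scheme is injective on it, and hence on the original space.
\end{proof}

\section{Sequences of elementary transformations}
\label{sectrans}

If $b<2m$, transforming at all the points lowers the multiplicity. If we arrive at $\FF_0$, we may have to transform along the other ruling, and so on, arbitrarily many times. For $n \geq 2$ the resulting points are not general. We show that they always specialize to the schemes of Theorem \ref{reduced}.

A \emph{quadruple} is a scheme with ideal $(q_1,q_2)$, where $q_1,q_2$ are coprime quadratic forms in local coordinates. Limits are taken in the Hilbert scheme.

\begin{definition}
Fix a ruling of $\FF_\eps$. Let $W$ be a general union of $r-4s$ reduced points and $s$ schemes with ideal $x\mm+\mm^3$, where $x=0$ is the fiber. A set $\MM$ of $r$-tuples of distinct points is \emph{$s$-rich} if $W$ is a limit of schemes $Q$ such that
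\begin{itemize}
\item $Q$ consists of $r-4s$ reduced points and $s$ quadruples,
\item $Q$ is a limit of members of $\MM$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{richlimit}
If $\MM$ is $s$-rich, then $Z_m(s,r-4s,0)$ is a limit of unions of $m$-fold points supported at members of $\MM$.
\end{lemma}

\begin{proof}
If four points tend to $(q_1,q_2)$, then the $m$-fold points tend to
$$(q_1,q_2)^m=\Sym^m\langle q_1,q_2\rangle+\mm^{2m+1},$$
because the limit ideal contains this one and has the same colength. As the pencil $\langle q_1,q_2\rangle$ tends to $\langle x^2,xy\rangle$, this scheme tends to a merged point.
\end{proof}

\begin{lemma}
\label{richstart}
Let $s \geq n+g$ and $r \geq 6s$, with $g \geq 0$ and $\eps \equiv r-n \pmod 2$. Fix a subscheme $J$ of length $g$ of the section $H \subset \FF_\eps$. Then the $r$-tuples lying on a section of self-intersection $r-n$ which contains $J$ form an $s$-rich set.
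\end{lemma}

\begin{proof}
There are sections of self-intersection $k=r-n-2s \geq 3g$ containing $J$. Their normal bundle twisted by $-J$ has degree $k-g \geq r-3s$. So one of them, $\Sigma$, passes through the $r-3s$ general points supporting $W$.

Add to $\Sigma$ the fibers through the $s$ non-reduced points of $W$, and let $f_0=0$ be the resulting curve. Let $f_1=0$ be a linearly equivalent section containing $J$ and missing these $s$ points. For small $t \neq 0$ the curve $f_0+t^2f_1=0$ is a section of the required kind, and the reduced points of $W$ are limits of points on it.

Near a non-reduced point this curve has the equation $xv+t^2\varphi=0$, where $v=0$ defines $\Sigma$ and $\varphi$ is a unit. Fix a small $\tau \neq 0$. For small $t$ the curve meets $x^2+\tau v^2=t^2$ in four distinct points, which tend to the quadruple $(xv,x^2+\tau v^2)$. Finally let $\tau \to 0$.
\end{proof}

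By a \emph{family} we mean an irreducible constructible set of $r$-tuples, stable under permutations and under $\operatorname{Aut}^0(\FF_\eps)$. In a general member of an $s$-rich family with $s \geq 2$, no two points lie on the same fiber of any ruling. Otherwise, by symmetry, all the points would do so, and $W$ could not be a limit.

\begin{proposition}
\label{richstep}
Let $s \geq 2$ and $r \geq 6s$. Let $\MM$ be a family on $\FF_0$ which is $s$-rich for the ruling $y=\mathrm{const}$. Transforming its general members along the ruling $x=\mathrm{const}$ gives a family on $\FF_\eps$, $\eps \equiv r \pmod 2$, which is $s$-rich for the ruling $x=\mathrm{const}$.
\end{proposition}

\begin{proof}
The non-reduced components of $W$ are now $y\mm+\mm^3$. In centered coordinates, a nearby quadruple of $Q$ is $(xv,v^2-cx^2)$ with $v=y-\lambda x$ and $c \neq 0$. As $Q \to W$, both $\lambda$ and $c$ tend to $0$.

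Consider four points close to this quadruple, in distinct fibers. The functions $1,x,y,x^2$ are independent on them. So, after a small change of the center and of $\lambda,c$, they are cut out by
$$l_1=xv-\alpha, \qquad q=v^2-cx^2-\delta_1x-\delta_2v-\delta_3,$$
with $\alpha \neq 0$ and $\alpha,\delta_i$ small. The polynomials of degree at most one in $v$ vanishing at these points are generated, locally over the $x$-line, by $l_1$ and
$$l_2=(v-\delta_2)l_1-xq=cx^3+\delta_1x^2+\delta_3x+\alpha\delta_2-\alpha v.$$
Thus $u=l_2/(cl_1)$ is a fiber coordinate on the transformed surface. The fiber through the point $(x_k,v_k)$ is contracted to $u=-\alpha/(cx_k)=-v_k/c$.

As $\alpha,\delta_i \to 0$, the frame $(l_1,l_2/c)$ tends to $x\cdot(v,x^2)$, and the four new points tend to the quadruple $(xu,x^2-cu^2)$. As $Q \to W$, this quadruple tends to $x\mm+\mm^3$ at $x=u=0$, and $u$ tends to $x^2/y$.

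The limiting ruled surface is therefore the transform of $\FF_0$ along $s$ horizontal $2$-chains $(x^2,y)$ and $r-4s \geq 2s$ general points. It is $\FF_\eps$. The corresponding vector bundle on $\PP^1$ is balanced, hence rigid, so all nearby transforms can be identified with $\FF_\eps$ continuously. We have shown that the transform $W'$ of $W$ is a limit of the required kind.

It remains to prove that the support of $W'$ is general. Fix the abscissas $x_i$ of the $r-3s$ points. Their ordinates $y_i$, together with a birational map $\psi\colon\FF_0 \dashrightarrow \FF_\eps$ over $\PP^1$ realizing the transformation, form a smooth variety of dimension $r-3s+3$. Consider the map to the $r-3s$ new points. It suffices to show that the kernel of its differential has dimension at most $3$.

A vector in this kernel gives a vertical vector field $\xi=\psi^{-1}\dot\psi$ on $\FF_0$, regular away from the marked fibers. Near $x=x_i$ the map $\psi$ is $u=z^e/v$ followed by a regular fiberwise automorphism, where $z=x-x_i$, $v=y-y_i$ and $e \in \{1,2\}$. The variation of that automorphism is a field $(g_0(z)+g_1(z)u+g_2(z)u^2)\partial_u$. Since the new point does not move, $g_0(0)=0$. We find
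$$\xi=-\big(\dot y_i+g_0z^{-e}v^2+g_1v+g_2z^e\big)\partial_y.$$
So $\xi$ determines the tangent vector, and it is regular along $x=x_i$ if $e=1$. If $e=2$, it has at most a simple pole with residue proportional to $v^2$, and its restriction to $y=y_i$ has zero derivative at $x_i$. Hence
$$\xi=\Big(\xi_0(y)+\sum_{k=1}^{s}\gamma_k\frac{(y-y_k)^2}{x-x_k}\Big)\partial_y, \qquad
\sum_{k \neq i}\gamma_k\frac{(y_i-y_k)^2}{(x_i-x_k)^2}=0 \quad (1 \leq i \leq s),$$
with $\deg\xi_0 \leq 2$. For $y_i=x_i$, the matrix of these equations has zeros on the diagonal and ones elsewhere, and it is invertible because $s \geq 2$. So for general points all $\gamma_k$ vanish, and only the three coefficients of $\xi_0$ remain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion is Example \ref{triple}. For the first, put $s=n+2$, and take $c_0$ so large that $r \geq c_0(n+1)$ implies $r \geq 6s$ and $r-4s \geq 4c_1(s+2)$. By Lemma \ref{terminal} we must show that a terminal system $L=\sys_n(a,b;m^{\times r})$ with $m \geq 1$ is non-special. For $n=0$ we may assume $a \geq b$. If $b \geq 2m$, Theorem \ref{reduced} applies without merged points.

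Otherwise $m \leq b<2m$, and we transform at all the points. By Lemma \ref{richstart} with $g=0$, the new points are a very general member of an $s$-rich family on $\FF_\eps$. The blown-up surface and the class $L$ have not changed. We write again $(a,b;m)$ for the new coordinates of $L$. Now $b>2m \geq 0$.

Suppose that $\eps=0$ and $a<2m$. The lines of the other ruling through the points are $-1$-curves, so $a \geq m$. Transform along that ruling. By Proposition \ref{richstep} we are in the same situation as before, with the smaller multiplicity $a-m$. After finitely many steps, either $\eps=0$ and $a \geq 2m$, or $\eps=1$. In the second case the negative section misses $W$, hence also a general member of the family. It is then a $-1$-curve, and $a \geq 0$.

If now $m=0$, then $h^1(L)=0$. If $m \geq 1$, then $Z_m(s,r-4s,0)$ has maximal rank on $V_\eps(a,b)$ by Theorem \ref{reduced}. Lemma \ref{richlimit} gives $h^0(L)=\chi(L)_+$.
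\end{proof}

\section{Fixed multiplicity and large $n$}

Call a diagram \emph{good} if $m^{\times r}$ has maximal rank on it for every $r$.

\begin{lemma}
\label{long}
Fix $m \geq 1$, $b \geq m+1$ and $g \geq 0$. Let $P$ be a diagram whose non-empty columns have $b+1$ points, except for at most $g$ shorter ones. If $P$ has sufficiently many columns, then it is good.
\end{lemma}

\begin{proof}
Implied constants depend on $m,b,g$ only. By Lemma \ref{diag}(2) we may push $P$ down and to the left. Then $V(P)$ is the subspace of some $V_0(\ell,b)$ vanishing on a monomial scheme $T$ at $x=y=\infty$, which imposes independent conditions. This scheme is determined by its monomial type, the fiber at infinity and a subscheme of length $g$ of $\Gamma$. We take $r$ critical, so $r$ is large.

If $b \geq 2m$, put $\mu=m$ and $s=\eps=0$. Otherwise put $\mu=b-m$ and $s=g$, and transform at the $r$ points. Then $\Gamma$ becomes a section of self-intersection $r$ through the new points. Requiring it to contain a fixed scheme $J$ of length $g$ at infinity fixes $T$, and Lemmas \ref{richstart} and \ref{richlimit} apply. In both cases $2 \leq 2\mu \leq b$, and it suffices to show that $T \cup Z_\mu(s,r-4s,0)$ has maximal rank on a space $V_\eps(a,b)$ of dimension $r\binom{\mu+1}{2}+O(1)$.

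Write $r-4s=4\rho+r_0$ with $0 \leq r_0<8$ and $\rho \equiv \eps \pmod 2$. The scheme $T \cup Z_\mu(s,r_0,0)$ has bounded length and meets each fiber in length at most $b+1$. It is therefore surjective on $V_\eps(a,b)$ for large $a$. Its kernel contains $V_\eps(a-g',b)$ multiplied by the equation of $g'=O(1)$ fibers.

By Lemma \ref{coll}, it is enough that $(2\mu)^{\times\rho}$ be surjective on $V_\eps(a-g',b)$ and that $(2\mu+1)^{\times\rho}$ be injective on $V_\eps(a,b)$. Both spaces have dimension $2\rho\mu(\mu+1)+O(1)$. So for large $\rho$ we only need maximal rank for the multiplicities $\mu' \in \{2\mu,2\mu+1\}$.

If $2\mu' \leq b$, this is Theorem \ref{reduced}. Otherwise we transform at the $\rho$ points and get a system on $\FF_0$ with general points of multiplicity $\mu''=b-\mu'$, where $-1 \leq \mu''<b/2$. For $\mu'' \leq 0$ its cohomology is that of a line bundle on $\FF_0$, so $h^0$ or $h^1$ vanishes. For $\mu'' \geq 1$, Theorem \ref{reduced} applies if the other degree is at least $2\mu''$. It shows that the system is empty when that degree equals $2\mu''$, and hence when it is smaller.
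\end{proof}

\begin{proof}[Proof of Theorem \ref{bign}]
Let $m \geq 1$. By Theorem \ref{reduced} we may assume that $b$ is bounded in terms of $m$. Put $\kappa=\binom{m+1}{2}$. By Lemma \ref{diag}(1), it suffices to cut the diagram of $V_n(a,b)$ successively by lines into good pieces, all but one of cardinality divisible by $\kappa$.

Read from right to left, the diagram has $n$ columns of each length $1,\dots,b$, followed by $a+1$ columns of length $b+1$. We order its points column by column in this direction, and from bottom to top in each column. Any initial segment can be cut off by a line.

The first piece consists of the columns of length at most $m$. Its rows have lengths $n(m-j)$, so by Lemma \ref{diag}(3) the restriction to $n$ collinear $m$-fold points is bijective.

Next we cut off rectangles made of $m$ columns of length $m+1$, until fewer than $m$ such columns remain. A line divides each rectangle into two triangles with columns of lengths $1,\dots,m$. Each triangle has $\kappa$ points and is good, by Lemma \ref{diag}(2) and (3).

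For $c=m+2,\dots,b$, we end the next piece among the last $\kappa$ points of the columns of length $c$, so that its cardinality is divisible by $\kappa$. The number of its shorter columns is bounded in terms of $m$. By Lemma \ref{long} it is good for large $n$. The same lemma shows that the remaining piece is good if $a \geq a_0$, for some $a_0$ depending only on $m$.

If $a<a_0$, we begin instead by cutting off the triangle $u<(a+1)(m-j)$ at the left end. It has $(a+1)\kappa$ points and is good by Lemma \ref{diag}(3). Afterwards all columns have length at most $b$, and at most $a_0m$ of them have been shortened. We proceed as above, with the piece for $c=b$ taking all that remains.
\end{proof}

\end{document}
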